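\documentclass[11pt,a4paper]{article}
\usepackage{amsmath,amssymb}
\usepackage[margin=1in]{geometry}
\usepackage[sc,center,compact,medium]{titlesec}
\newtheorem{theorem}{\normalfont\scshape Theorem}[section]
\newtheorem{proposition}[theorem]{\normalfont\scshape Proposition}
\newtheorem{lemma}{\normalfont\scshape Lemma}[section]
\newtheorem{remark}{\normalfont\scshape Remark}[section]
\newtheorem{algorithm}{\normalfont\scshape Algorithm}
\newtheorem{assumption}{\normalfont\scshape Assumption}
\numberwithin{equation}{section}
\newcommand{\LR}{\mathsf{LR}}
\newcommand{\CV}{\mathsf{CV}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\bL}{\bar{\mathcal{L}}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\Prob}{\mathbb{P}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\lo}{\underline{b}}
\newcommand{\hi}{\overline{b}}
\newcommand{\dist}{\operatorname{dist}}

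\begin{document}

\begin{center}
{\LARGE\textsc{smaller critical values and efficient tests\\[4pt] in boundary problems}}

\bigskip
Claude. Autonomous unpublished manuscript

\bigskip
\textsc{Abstract}
\end{center}

{\small Cavaliere, McCloskey, Pedersen and Rahbek (2025) give an easily simulated critical value for the likelihood ratio test that is uniformly valid when nuisance parameters may lie on the boundary. Under the same assumptions, and at essentially the same cost, we construct a critical value that never exceeds theirs and has asymptotic size equal to the nominal level. Consider a one-sided test in the Gaussian limit model, with $d$ nuisance parameters whose estimators have multiple correlation at most $\rho$ with the estimator of interest. The smallest uniformly detectable alternative falls from order $\sqrt d$ to order $1+\rho\sqrt d$ standard errors, and no positive critical value achieves a better rate.

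To pass this limit we propose a conditional test. It is uniformly valid and asymptotically exact at every fixed null parameter, and it attains the one-sided power envelope on all $2^d$ faces of the nuisance parameter space at once. As $d$ grows, it remains efficient if the non-zero nuisance parameters exceed about $2\sqrt{2\log d}$ standard errors. No valid test can guarantee this below half that distance.}

\medskip
\noindent\textsc{Keywords}: Boundary parameters; Conditional inference; Likelihood ratio; Power envelope; Uniform validity.

\section*{Introduction}

\textsc{The null distribution} of a likelihood ratio (LR) statistic depends on how many standard errors separate the nuisance parameters from their boundary, and this distance cannot be estimated consistently. Cavaliere, McCloskey, Pedersen and Rahbek (2025), henceforth CMPR, place a confidence box around the nuisance parameters and evaluate the two components of the limiting statistic at opposite corners of the box. The resulting critical value (CV) requires one simulation in any dimension. Their main result, Theorem 3.3, states that the test has asymptotic size at most the nominal level $\alpha$. It does not say how conservative the test is, or how much power is attainable.

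Our first result (Theorem \ref{thm:cv}) strengthens that theorem. Algorithm \ref{alg:cv} gives a CV that is at most that of CMPR in every sample, is uniformly valid, and has limiting rejection probability $\alpha$ at interior points. The reduction can be large. With $d$ uncorrelated nuisance parameters on the boundary, the CV of CMPR is about $d/2$, whereas ours is bounded in $d$. Theorem \ref{thm:rate} shows that, for one-sided tests, the new CV has the best separation rate available to any positive CV for the LR statistic.

That rate still grows with $d$, because the LR statistic itself can be zero under distant alternatives. Our second result (Theorem \ref{thm:cond}) removes this obstacle. Algorithm \ref{alg:cond} selects the constraints that may be binding, combines them optimally, and conditions on the selection. It needs no Bonferroni correction and is exact at every fixed null parameter. For a one-sided hypothesis its local power attains the envelope, whichever constraints bind. Theorem \ref{thm:shell} determines, up to a factor of two, how close to the boundary such efficiency can extend. An efficient test cannot in general contain the rejection region of CMPR. However, Proposition \ref{prop:both} gives a valid test that contains this region and has a power guarantee that does not depend on $d$.

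The asymptotic theory at the boundary is developed in Andrews (2001). Cavaliere, Nielsen, Pedersen and Rahbek (2022) give a bootstrap test that is valid at fixed parameters. Andrews and Guggenberger (2009) and McCloskey (2017) obtain uniform validity by maximizing a simulated quantile over the nuisance parameter, which is impractical unless $d$ is small; see also Batlle et al.\ (2023). The nearly optimal tests of Elliott, M\"uller and Watson (2015) face a similar computational limit. Ketz (2018) conditions on a sufficient statistic, and Fry (2026) and Shedden and Ekvall (2026) develop related tests in more general models. For a scalar one-sided hypothesis, the test of Ketz reduces, apart from ties, to a $t$-test that ignores the constraints. Cox (2024) exploits a single constraint and leaves several constraints open. Separation rates for LR tests between cones are studied by Wei, Wainwright and Guntuboyina (2019) under a non-obliqueness condition that generally fails here.

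The work closest to Algorithm \ref{alg:cond} is Ketz and McCloskey (2021). They combine the $t$-test with the linear test that is optimal, by a result of Armstrong and Koles\'ar (2018), when \emph{all} nuisance parameters are zero. Our test reduces to theirs if every constraint is always selected. What is new is exactness and efficiency on all faces simultaneously. We borrow constraint selection from Andrews and Soares (2010) and the truncated normal argument from Lee, Sun, Sun and Taylor (2016). Conditioning is used for inequalities by Andrews, Roth and Pakes (2023) and Cox and Shi (2023). Rambachan and Roth (2023) prove local optimality of a conditional test in a partially identified model under a constraint qualification.

\medskip
\noindent\textsc{Structure of the paper}. Section \ref{sec:ideas} explains both constructions in a Gaussian model, and Section \ref{sec:setup} gives the general framework. Section \ref{sec:tests} states the algorithms and their asymptotic properties. Section \ref{sec:power} studies power when $d$ is large, and Section \ref{sec:concl} concludes. Proofs are in the appendix.

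\medskip
\noindent\textsc{Notation}. We write $\phi$, $\Phi$ and $z_a$ for the standard normal density, distribution function and $a$-quantile. The $a$-quantile of a variable $W$ is $\inf\{c:\Prob(W\le c)\ge a\}$. Inequalities between vectors hold entrywise, $x_J$ is the subvector indexed by $J$, and $\one$ is a vector of ones. Also $x_+=\max(x,0)$, $x_-=\max(-x,0)$ and $\|x\|_A^2=x'Ax$. Throughout, $0<\eta<\alpha<1/2$.

\section{Main ideas in a Gaussian model}\label{sec:ideas}

Let $Y=(Y_\gamma,Y_\beta')'\sim N((\mu,b')',V)$, where $\mu\ge0$ is a scalar, $b\in[0,\infty)^d$, and $V$ is known and positive definite with $V_{\gamma\gamma}=1$. The hypothesis is $\mu=0$. With $v=-V_{\beta\gamma}$ and $\Xi=V_{\beta\beta}-vv'$, the statistics
\[
T=Y_\gamma\sim N(\mu,1),\qquad X=Y_\beta+vT\sim N(b+\mu v,\Xi)
\]
are independent. The multiple correlation $\rho$ between $Y_\gamma$ and $Y_\beta$ satisfies $\|v\|^2_{\Xi^{-1}}=\rho^2/(1-\rho^2)$. Writing $\dist(x)=\min_{\lambda\ge0}\|x-\lambda\|_{\Xi^{-1}}$, we have
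\begin{equation}\label{eq:LR}
\LR=\sup_{r\ge0}\left\{2rT-r^2+\dist^2(X)-\dist^2(X-rv)\right\}.
\end{equation}

The two distances in (\ref{eq:LR}) tend to cancel, and do so exactly when $v=0$. Bounding them separately, as CMPR do, loses this cancellation. It is largely retained by the inequality $\dist(X-rv)\ge\dist(X)-r\dist(v)$. This bounds $\LR$ by an increasing function of $T$ and $\dist(X)$, for which the least favorable point of a box is its lower corner.

The second construction starts from linear statistics. For $k\ge0$, the null mean of $T-k'X$ is $-k'b\le0$. If $k$ is supported on $J$ and $b_J=0$, the null mean is zero, and a suitable $k$ gives the most powerful valid test. Since $J$ is unknown, we estimate it by thresholding $X$. Given the selection and the part of $X$ that is independent of $k'X$, the variable $k'X$ is truncated normal and stochastically increasing in $k'b$. Calibrating at $k'b=0$ is therefore valid for all $b$, and exact whenever the selected parameters are zero.

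\section{General setup and assumptions}\label{sec:setup}

\subsection{Setup}

We use the framework of CMPR. The objective function $L_n(\theta)$ has argument $\theta=(\gamma',\beta',\delta')'\in\Theta$. Here $\gamma\in\R^{d_\gamma}$ is the parameter of interest, $\beta\in[0,\infty)^d$ may be at or near zero, and $\delta$ is interior. The distribution of the data is indexed by $\psi$, which includes $\theta$, and $\Psi_0$ is the set of $\psi$ satisfying $\mathsf H_0:\gamma=\gamma_0$. The test statistic is
\[
\LR_n=2\Big(\sup_{\theta\in\Theta}L_n(\theta)-\sup_{\theta\in\Theta:\,\gamma=\gamma_0}L_n(\theta)\Big).
\]
The local parameter space $\Lambda$ of $\gamma$ at $\gamma_0$ is a product of copies of $\R$ and $[0,\infty)$. We call $d_\gamma=1$, $\Lambda=[0,\infty)$ the \emph{one-sided case}.

Let $M$ and $V$ be positive definite matrices of order $d_\gamma+d$, let $Z\sim N(0,V)$, and put $Q(g,\lambda)=\|(g',\lambda')'-Z\|^2_{M^{-1}}$. For $\lo,\hi\in[0,\infty]^d$, define
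\[
\cL(\lo,\hi)=\inf_{\lambda\ge-\lo}Q(0,\lambda)-\inf_{g\in\Lambda,\ \lambda\ge-\hi}Q(g,\lambda).
\]

For $A=M$ or $A=V$, as specified below, we write $\Pi=A_{\beta\gamma}A_{\gamma\gamma}^{-1}$ and $\Xi=A_{\beta\beta}-\Pi A_{\gamma\beta}$. Vectors in $\R^{d_\gamma}$ are normed by $A_{\gamma\gamma}^{-1}$ and vectors in $\R^d$ by $\Xi^{-1}$. The largest canonical correlation between the two blocks of $A$ is $\rho$, and
\[
u(y)=\max_{g\in\Lambda,\ \|g\|=1}g'A_{\gamma\gamma}^{-1}y .
\]
Thus $u_+^2$ is the LR statistic that ignores the constraints on $\beta$.

\subsection{Drifting sequences and assumptions}

A sequence $\psi_n$ is \emph{drifting} if $\psi_n\to\psi_0$, $\sqrt n\beta_n\to b\in[0,\infty]^d$ and $\sqrt n(\gamma_n-\gamma_0)\to h\in\Lambda$. As in CMPR, every sequence in $\Psi_0$ is taken to have a drifting subsequence. The following conditions are imposed along all drifting sequences and subsequences in $\Psi_0$, with $M$ and $V$ depending on $\psi_0$.

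\begin{assumption}\label{as:LR}
$\LR_n\to_d\cL(b,b)$.
\end{assumption}

\begin{assumption}\label{as:est}
There are estimators $\check\gamma,\check\beta$ and positive definite matrices $\hat M,\hat V$ with $\sqrt n((\check\gamma-\gamma_n)',(\check\beta-\beta_n)')'\to_d N(0,V)$, $\hat M\to_pM$ and $\hat V\to_pV$.
\end{assumption}

Both conditions follow from Assumptions 1--5 of CMPR, by their Lemmas 2.1 and 3.2. In their notation, $M$ and $V$ are the $(\gamma,\beta)$ blocks of $\Omega_0^{-1}$ and $\Omega_0^{-1}\Sigma_0\Omega_0^{-1}$, and $(\check\gamma,\check\beta)$ is the one-step estimator of Ketz (2018). We do not require $M=V$.

\medskip
\noindent\textsc{Running example: Regression.} Let $y_t=\gamma x_{1t}+\beta'x_{2t}+\varepsilon_t$ with $\gamma,\beta\ge0$. We may use unconstrained least squares, with $\hat M$ the inverse second moment matrix of the regressors and $\hat V$ the Eicker--White matrix. CMPR give primitive conditions for this model and for ARCH models with covariates.\hfill$\square$

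\section{Construction of the tests}\label{sec:tests}

\subsection{A sharper bound and a smaller CV}

In this subsection $A=M$. Put $u=u(Z_\gamma)$ and $D(b)=\min_{\lambda\ge-b}\|\lambda-Z_\beta+\Pi Z_\gamma\|$. Define
\[
\omega=\max_{g\in\Lambda,\ \|g\|=1}\dist(-\Pi g)\quad\text{if }d_\gamma=1,\qquad
\omega=\max_{\|g\|=1}\|\Pi g\|\quad\text{if }d_\gamma>1 .
\]
The second maximum equals $\rho/\sqrt{1-\rho^2}$ and bounds the first. Let
\begin{equation}\label{eq:F}
F(u,D)=\max_{r\ge0}\{2ur-r^2+D^2-(D-\omega r)_+^2\}
=\begin{cases}(u+\omega D)_+^2/(1+\omega^2),&D\ge\omega u,\\ u^2+D^2,&D<\omega u,\end{cases}
\end{equation}
and set $\bL(\lo,\hi)=\min\{\cL(\lo,\hi),\,F(u,D(\lo))\}$.

\begin{lemma}\label{lem:bound}
If $\lo\le b\le\hi$, then $\cL(b,b)\le\bL(\lo,\hi)\le(u_++\rho D(0))^2$ for every $Z$.
\end{lemma}

Computing $\cL(\lo,\hi)$ already produces $D(\lo)$, so the new bound adds almost no cost. Below, $t_n$ is any sequence with $t_n\to\infty$ and $t_n/\sqrt n\to0$.

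\begin{algorithm}\label{alg:cv}
Let $Z^*\sim N(0,\hat V)$, and let $\hat\sigma_i^2$ be the $i$th diagonal entry of $\hat V_{\beta\beta}$.
\begin{enumerate}
\item Let $\hat q$ be the $(1-\eta)$-quantile of $\max_i|Z^*_{\beta,i}|/\hat\sigma_i$. Set $b_{L,i}=(\sqrt n\check\beta_i-\hat q\hat\sigma_i)_+$ and $b_{U,i}=(\sqrt n\check\beta_i+\hat q\hat\sigma_i)_+$.
\item Let $\hat I=\{i:\sqrt n\check\beta_i\le t_n\}$, and let $\hat\eta$ be the probability that $|Z^*_{\beta,i}|>\hat q\hat\sigma_i$ for some $i\in\hat I$.
\item Let $\CV^*_n$ be the $(1-\alpha+\hat\eta)$-quantile of $\bL(b_L,b_U)$, computed from $\hat M$ and $Z^*$.
\end{enumerate}
\end{algorithm}

The CV of CMPR, denoted $\CV_n$, is the $(1-\alpha+\eta)$-quantile of $\cL(b_L,b_U)$ for the same box.

\begin{theorem}\label{thm:cv}
Under Assumptions \ref{as:LR} and \ref{as:est}:

(i) $\CV_n^*\le\CV_n$ in every sample;

(ii) $\limsup_{n\to\infty}\sup_{\psi\in\Psi_0}\Prob_\psi(\LR_n\ge\CV_n^*)\le\alpha$;

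(iii) $\Prob_\psi(\LR_n\ge\CV^*_n)\to\alpha$ at every $\psi\in\Psi_0$ with all $\beta_i>0$. If such a $\psi$ exists, equality holds in (ii).
\end{theorem}

\begin{remark}
For $\alpha<1/2$, parts (i) and (ii) imply Theorem 3.3 of CMPR. The limit $\cL(b,b)$ can have an atom at zero, which their proof does not treat. The restriction on $\alpha$ is used to handle this atom.
\end{remark}

\noindent\textsc{Running example: Regression.} If $x_{1t}$ is orthogonal to the controls, then $\omega=0$. The new CV is then asymptotically at most the standard CV at level $\alpha-\eta$, however many controls there are.\hfill$\square$

\subsection{A conditional test}

In this subsection $A=V$. The user chooses a direction in $\Lambda$ towards which power is directed, and a level $\alpha_1\in[0,\alpha)$. Let $g$ be that direction scaled so that $\|g\|=1$, and put $U(y)=g'V_{\gamma\gamma}^{-1}y$ and $v=-\Pi g$. In the one-sided case there is only one direction.

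The \emph{standard test} at level $a<1/2$ rejects when $u(y)$ exceeds the $(1-a)$-quantile of $u(Z_\gamma)$. Let $\cR$ be its rejection region at level $\alpha_1$, which is empty if $\alpha_1=0$. Our test always rejects on $\cR$, and this guarantees a minimum power at every $b$. Define
\[
G(c)=\Prob(Z_\gamma\in\cR\ \text{or}\ U(Z_\gamma)\ge c).
\]
In the one-sided case, $G(c)=\max\{\alpha_1,1-\Phi(c)\}$. For $J\subset\{1,\dots,d\}$, let $k_J\in\R^d$ minimize $\frac12k'\Xi k+k'v$ over all $k\ge0$ that vanish outside $J$. Put $\omega_J^2=k_J'\Xi k_J$. The Kuhn--Tucker conditions give
\begin{equation}\label{eq:KT}
(v+\Xi k_J)_J\ge0,\qquad -k_J'v=\omega_J^2 .
\end{equation}

\begin{algorithm}\label{alg:cond}
The inputs are $y\in\R^{d_\gamma}$, $x\in\R^d$, thresholds $\tau\in[-\infty,\infty]^d$ and $V$.
\begin{enumerate}
\item Select $J=\{i:x_i\le\tau_i\}$, and compute $k_J$ and $\omega_J$.
\item If $\omega_J>0$, put $\zeta=-k_J'x/\omega_J$ and $w=-\Xi k_J/\omega_J$. Let $S$ be the interval of $s\in\R$ for which $x+sw$ also selects $J$, and set
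\[
p(y,x,\tau)=\frac{\int_SG(U(y)-\omega_Js)\,\phi(\zeta+s)\,ds}{\int_S\phi(\zeta+s)\,ds}.
\]
If $\omega_J=0$, or if $S$ is a single point, set $p(y,x,\tau)=G(U(y))$.
\item Reject if $y\in\cR$ or $p(y,x,\tau)\le\alpha$.
\end{enumerate}
With data, use $\hat V$, $y_n=\sqrt n(\check\gamma-\gamma_0)$, $x_n=\sqrt n\check\beta-\hat\Pi y_n$ and thresholds $\hat\tau_n$.
\end{algorithm}

In the one-sided case this takes one quadratic program and one scalar integral, and no simulation. We assume that $\hat\tau_n=\tau_n+o_p(1)$ along drifting sequences, for some non-random $\tau_n\ge0$ with $\tau_n=o(\sqrt n)$. This covers fixed multiples of standard errors and slowly diverging thresholds.

The limit experiment consists of the independent vectors
\begin{equation}\label{eq:limit}
Y_\gamma\sim N(h,V_{\gamma\gamma}),\qquad X\sim N(b-\Pi h,\Xi).
\end{equation}
By the next lemma, the test has level $\alpha$ in (\ref{eq:limit}) for every $d$ and every choice of thresholds.

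\begin{lemma}\label{lem:p}
(a) If $h=0$ and $b=0$, then $\Prob(Y_\gamma\in\cR\text{ or }p(Y_\gamma,X,\tau)\le a)=a$ for all $\tau$ and all $a\in(\alpha_1,1)$.

(b) For $b\ge0$, $p(y,x+b,\tau+b)\ge p(y,x,\tau)$. Equality holds if $b$ vanishes on the selected set.

(c) $p$ is continuous in $(y,x,\tau,V)$ wherever $x_i\ne\tau_i$ for all $i$.
\end{lemma}

Our benchmark is the oracle test that knows $J$. It is Algorithm \ref{alg:cond} with $\tau_i=\infty$ on $J$ and $\tau_i=-\infty$ elsewhere, so it rejects on $\cR$ and for large $U(Y_\gamma)-k_J'X$. Let $\pi_J(\mu)$ be its power at $h=\mu g$ and $b_J=0$. If $\alpha_1=0$, then
\[
\pi_J(\mu)=\Phi\Big(\mu\sqrt{1+\omega_J^2}-z_{1-\alpha}\Big).
\]
Part (a) of the next lemma is a Neyman--Pearson bound of the kind used by Armstrong and Koles\'ar (2018) and Ketz and McCloskey (2021). Part (b) interprets the role of $\cR$.

\begin{lemma}\label{lem:env}
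(a) Let $\mu>0$, $b_J=0$ and $b+\mu(v+\Xi k_J)\ge0$. By (\ref{eq:KT}), the last condition holds once the entries of $b$ outside $J$ are large enough. Every level $\alpha$ test in (\ref{eq:limit}) that rejects on $\cR$ has power at most $\pi_J(\mu)$ at $(\mu g,b)$.

(b) In the one-sided case with $v\le0$, a test whose power is nowhere below that of the standard test at level $\alpha_1$ rejects almost everywhere on $\cR$.
\end{lemma}

With $\alpha_1=0$, therefore, $\pi_J$ is the envelope over all valid tests. In the setting of (b), varying $\alpha_1$ traces the exact trade-off between guaranteed power and power at the boundary.

\begin{theorem}\label{thm:cond}
Let $\varphi_n$ indicate rejection by Algorithm \ref{alg:cond}. Under Assumption \ref{as:est}:

(i) $\limsup_{n\to\infty}\sup_{\psi\in\Psi_0}\E_\psi\varphi_n\le\alpha$;

(ii) $\E_\psi\varphi_n\to\alpha$ at every $\psi\in\Psi_0$, on the boundary or not.

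\noindent Suppose Assumption \ref{as:est} also holds along a drifting sequence with $h=\mu g$, $\mu>0$ and $\beta_n=\beta$ fixed. Let $J=\{i:\beta_i=0\}$. Then:

(iii) if every entry of $\tau_n$ tends to infinity, $\E_{\psi_n}\varphi_n\to\pi_J(\mu)$;

(iv) if $\tau_n$ has any limit, finite or not, the limiting power is at least that of the standard test at level $\alpha$. It is strictly larger in the one-sided case if $\omega_J>0$.
\end{theorem}

\begin{remark}
In the one-sided case with $M=V$, the test rejects for large $T$ given $X$, and (\ref{eq:LR}) is nondecreasing in $T$. Algorithm \ref{alg:cond} is then a conditional LR test at a data-dependent level, with ties at $\LR=0$ broken by $T$. A valid two-sided test is obtained by running both directions at level $\alpha/2$.
\end{remark}

\noindent\textsc{Running example: Regression.} Take the design of Table 3 in CMPR, with $n=1000$, $\gamma=0.1$, $\beta=0$ and $\alpha=0.05$. For regressor correlations $-0.95$ and $0.95$, they report power $0.88$ and $0.06$ for their test, and $0.26$ in both cases for the test of Ketz (2018). The limits in Theorem \ref{thm:cond}(iii) with $\alpha_1=0$ are $0.94$ and $0.26$. These two values come from the formula for $\pi_J$ and are not simulated.\hfill$\square$

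\section{Power with many nuisance parameters}\label{sec:power}

We return to the Gaussian model of Section \ref{sec:ideas}, with $M=V$ and with $Y$ in place of the scaled estimators. In Algorithm \ref{alg:cv} we set $\hat\eta=\eta$, which can only increase the CV, and we drop the subscript $n$.

\subsection{The optimal rate for LR tests}

\begin{theorem}\label{thm:rate}
(i) Let $C\ge2/\sqrt{\alpha-\eta}$. For every $d$, $V$ and $b$, if $\mu\ge C(1+\rho\sqrt d)$, then $\Prob(\LR\ge\CV^*)\ge1-144/C^2$.

(ii) For every $d$ and $\rho\in(0,1/\sqrt2]$ there is a $V$ with multiple correlation $\rho$ such that $\Prob(\LR>0)\le35/(\rho^2d)$ when $b=0$ and $\mu\le\rho\sqrt d/10$.

(iii) If $V$ is the identity and $b=0$, then $\CV/d\to_p1/2$ as $d\to\infty$, while $\CV^*\le z_{1-\alpha+\eta}^2$. Hence, for $\epsilon>0$, the power of the CMPR test tends to zero if $\mu\le(1-\epsilon)\sqrt{d/2}$.
\end{theorem}

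Over covariance matrices with multiple correlation at most $\rho$, the CMPR test thus needs $\mu$ of order $\sqrt d$, and Algorithm \ref{alg:cv} needs order $1+\rho\sqrt d$. Any valid test needs $\mu$ of order at least one. By (ii), no test that accepts when $\LR=0$ can improve on our rate. This includes the computationally demanding CVs of McCloskey (2017).

\subsection{How far efficiency extends}

Efficiency at fixed parameters says little by itself about nearby parameters. The next result gives an explicit region of efficiency and shows that its order cannot be improved. Let $\xi_i^2=\Xi_{ii}$.

\begin{theorem}\label{thm:shell}
Fix $\epsilon\in(0,1)$ and let $d\to\infty$.

(i) Use thresholds $\tau_i=t\xi_i$ with $t=(1+\epsilon)\sqrt{2\log d}$. Let $V$, $\mu>0$ and $b$ vary with $d$, and let $J=\{i:b_i=0\}$. Suppose that $b_i\ge2t\xi_i$ for all $i\notin J$, and that $\mu\omega_J$ and $\mu\max_i|v_i|/\xi_i$ are bounded. Then the power of Algorithm \ref{alg:cond} is $\pi_J(\mu)-o(1)$, and Lemma \ref{lem:env}(a) applies for large $d$.

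(ii) Let $\Xi$ be the identity, $v=-\one$, and let $\mu>0$ be fixed. Let $b^{(j)}$ have $j$th entry zero and all other entries equal to $(1-\epsilon)\sqrt{2\log d}$. Every sequence of level $\alpha$ tests satisfies
\[
\min_j\,\{\text{power at }(\mu,b^{(j)})\}\le\Phi(\mu-z_{1-\alpha})+o(1),
\]
although the envelope at each of these points is $\Phi(\sqrt2\mu-z_{1-\alpha})$ for large $d$.
\end{theorem}

Part (i) places no restriction on the conditioning of $\Xi$, and the design in (ii) satisfies its boundedness conditions. Outside the region in (i), the power of Algorithm \ref{alg:cond} is still at least $\Phi(\mu-z_{1-\alpha_1})$ when $\alpha_1>0$.

\subsection{Combining the two improvements}

Ideally, one test would be efficient and would also reject whenever the CMPR test does. This is impossible when $\dist(v)>0$. The proof of Lemma \ref{lem:env} shows that a valid test attaining the unrestricted envelope at $b=0$ must reject, almost everywhere, on a half-space $\{T-k'X\ge c\}$ and nowhere else, where $0\ne k\ge0$. The CV of CMPR is bounded, so their test rejects whenever $T$ is large and $Y_\beta\ge0$. This includes an open set outside the half-space.

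Dominance can, however, be combined with power that does not deteriorate as $d$ grows.

\begin{proposition}\label{prop:both}
Let $C=z_{1-\eta/2}+(z_{1-\eta/2}+z_{1-(\alpha-\eta)/2})/\sqrt{1-\rho^2}$. The test that rejects when $\LR\ge\CV^*$ or $T\ge C$ has level $\alpha$. It rejects whenever the CMPR test does, and its power is at least $\Phi(\mu-C)$ for all $b$ and $d$.
\end{proposition}

The constant $C$ is large, so the interest of this result lies in the rate.

\section{Conclusions}\label{sec:concl}

The CV of CMPR can be lowered under their own assumptions, and for one-sided tests the lowered CV has the optimal separation rate among LR tests. A conditional test goes further: it is exact and efficient on every face of the nuisance parameter space while remaining uniformly valid.

Some limits remain. The validity results cover any $d_\gamma$ and allow $M\ne V$, but Section \ref{sec:power} concerns the one-sided Gaussian model. When $d_\gamma>1$, efficiency holds only in the chosen direction. Algorithm \ref{alg:cond} need not dominate the CMPR test at small non-zero $b$. The factor of two between the two parts of Theorem \ref{thm:shell} is open, and we have not studied finite-sample performance by simulation.

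\section*{References}
{\small
\begin{description}
\item \textsc{Andrews, D.W.K.} (2001): ``Testing when a parameter is on the boundary of the maintained hypothesis'', \emph{Econometrica}, 69, 683--734.
\item \textsc{Andrews, D.W.K. and Guggenberger, P.} (2009): ``Hybrid and size-corrected subsampling methods'', \emph{Econometrica}, 77, 721--762.
\item \textsc{Andrews, D.W.K. and Soares, G.} (2010): ``Inference for parameters defined by moment inequalities using generalized moment selection'', \emph{Econometrica}, 78, 119--157.
\item \textsc{Andrews, I., Roth, J. and Pakes, A.} (2023): ``Inference for linear conditional moment inequalities'', \emph{Review of Economic Studies}, 90, 2763--2791.
\item \textsc{Armstrong, T.B. and Koles\'ar, M.} (2018): ``Optimal inference in a class of regression models'', \emph{Econometrica}, 86, 655--683.
\item \textsc{Batlle, P., Patil, P., Stanley, M., Owhadi, H. and Kuusela, M.} (2023): ``Optimization-based frequentist confidence intervals for functionals in constrained inverse problems: Resolving the Burrus conjecture'', arXiv:2310.02461.
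\item \textsc{Borell, C.} (1975): ``The Brunn--Minkowski inequality in Gauss space'', \emph{Inventiones Mathematicae}, 30, 207--216.
\item \textsc{Cavaliere, G., McCloskey, A., Pedersen, R.S. and Rahbek, A.} (2025): ``Uniform critical values for likelihood ratio tests in boundary problems'', arXiv:2507.19603.
\item \textsc{Cavaliere, G., Nielsen, H.B., Pedersen, R.S. and Rahbek, A.} (2022): ``Bootstrap inference on the boundary of the parameter space, with application to conditional volatility models'', \emph{Journal of Econometrics}, 227, 241--263.
\item \textsc{Cox, G.F.} (2024): ``A simple and adaptive confidence interval when nuisance parameters satisfy an inequality'', arXiv:2409.09962.
\item \textsc{Cox, G.F. and Shi, X.} (2023): ``Simple adaptive size-exact testing for full-vector and subvector inference in moment inequality models'', \emph{Review of Economic Studies}, 90, 201--228.
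\item \textsc{Elliott, G., M\"uller, U.K. and Watson, M.W.} (2015): ``Nearly optimal tests when a nuisance parameter is present under the null hypothesis'', \emph{Econometrica}, 83, 771--811.
\item \textsc{Fry, J.} (2026): ``Uniformly valid inference under interactive and high-dimensional constraints'', arXiv:2608.22002.
\item \textsc{Ingster, Y.I. and Suslina, I.A.} (2003): \emph{Nonparametric Goodness-of-Fit Testing under Gaussian Models}, Springer.
\item \textsc{Ketz, P.} (2018): ``Subvector inference when the true parameter vector may be near or at the boundary'', \emph{Journal of Econometrics}, 207, 285--306.
\item \textsc{Ketz, P. and McCloskey, A.} (2021): ``Short and simple confidence intervals when the directions of some effects are known'', arXiv:2109.08222; published in \emph{Review of Economics and Statistics}.
\item \textsc{Lee, J.D., Sun, D.L., Sun, Y. and Taylor, J.E.} (2016): ``Exact post-selection inference, with application to the lasso'', \emph{Annals of Statistics}, 44, 907--927.
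\item \textsc{McCloskey, A.} (2017): ``Bonferroni-based size-correction for nonstandard testing problems'', \emph{Journal of Econometrics}, 200, 17--35.
\item \textsc{Rambachan, A. and Roth, J.} (2023): ``A more credible approach to parallel trends'', \emph{Review of Economic Studies}, 90, 2555--2591.
\item \textsc{Shedden, M. and Ekvall, K.O.} (2026): ``Near-boundary asymptotics for profile score statistics'', arXiv:2610.33912.
\item \textsc{Wei, Y., Wainwright, M.J. and Guntuboyina, A.} (2019): ``The geometry of hypothesis testing over convex cones: Generalized likelihood ratio tests and minimax radii'', \emph{Annals of Statistics}, 47, 994--1024.
\end{description}}

\appendix
\section*{Supplemental Appendix}
\section{Proofs}

\subsection{Proofs for the smaller CV}

\subsubsection*{\emph{Proof of Lemma \ref{lem:bound}}}

Put $X=Z_\beta-\Pi Z_\gamma$. Block inversion gives $Q(g,\lambda)=\|g-Z_\gamma\|^2+\|\lambda-\Pi g-X\|^2$, so
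\[
\cL(b,b)=\sup_{g\in\Lambda}\Big\{2g'M_{\gamma\gamma}^{-1}Z_\gamma-\|g\|^2+D(b)^2-\min_{\lambda\ge-b}\|\lambda-\Pi g-X\|^2\Big\}.
\]
If $\lambda\ge-b$ and $\lambda'\ge0$, then $D(b)\le\|\lambda-\Pi g-X\|+\|\lambda'+\Pi g\|$. Minimizing over $\lambda$ and $\lambda'$ shows that the last minimum in the display is at least $(D(b)-\omega\|g\|)_+^2$. Since $g'M_{\gamma\gamma}^{-1}Z_\gamma\le u\|g\|$, we obtain $\cL(b,b)\le F(u,D(b))$.

By the first expression in (\ref{eq:F}), $F$ is nondecreasing in $D$, and $D(b)\le D(\lo)$. Inclusion of the feasible sets gives $\cL(b,b)\le\cL(\lo,\hi)$. This proves the first inequality.

The second expression in (\ref{eq:F}) follows by maximizing a concave function of $r$. Put $\rho'=\omega/\sqrt{1+\omega^2}\le\rho$. If $D\ge\omega u$, then clearly $F\le(u_++\rho'D)^2$. If $D<\omega u$, the same bound holds because $(1-\rho'^2)D^2\le\omega uD/(1+\omega^2)\le2\rho'uD$. Finally, $D(\lo)\le D(0)$.\hfill$\square$

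\begin{lemma}\label{lem:aux}
(a) $\bL(\lo,\hi)$ is continuous in $(\lo,\hi,Z,M)$, nonincreasing in $\lo$ and nondecreasing in $\hi$.

(b) $\cL(b,b)$ has no atom in $(0,\infty)$.

(c) For $\epsilon>0$ and $a>1/2$, the $a$-quantile of $\bL(b,b+\epsilon\one)$ is positive.
\end{lemma}

\noindent\textsc{Proof}. (a) The origin is feasible in each minimization. Locally in $(Z,M)$, all minimizers therefore lie in a fixed cube, and the feasible sets intersected with that cube vary continuously with the bounds in $[0,\infty]^d$. The maximum theorem gives continuity of $\cL$ and $D$, and likewise of $u$ and $\omega$. Monotonicity follows from inclusion of the feasible sets.

(b) In the inner product defined by $M^{-1}$, let $P_0$ and $P_1$ be the projections onto the two closed convex sets that define $\cL(b,b)$. As a difference of squared distances, $\cL(b,b)$ is continuously differentiable in $Z$, with gradient $2(P_1Z-P_0Z)$. The gradient is non-zero where $\cL(b,b)>0$, so positive level sets have Lebesgue measure zero.

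(c) As $\Prob(u>0)\ge1/2$, it suffices to show that $\bL(b,b+\epsilon\one)>0$ when $u>0$. In that case $F\ge u^2>0$. Suppose $\cL(b,b+\epsilon\one)=0$. The restricted minimizer $(0,\tilde\lambda)$ satisfies the relaxed constraints on $\lambda$ strictly. It is therefore a local, hence global, minimizer of $Q$ over $\Lambda\times\R^d$. But $u>0$ means that the unique such minimizer has $g\neq0$, a contradiction.\hfill$\square$

\subsubsection*{\emph{Proof of Theorem \ref{thm:cv}}}

Part (i) holds because $\bL\le\cL$ and $\hat\eta\le\eta$.

For (ii), it suffices to consider a drifting sequence in $\Psi_0$. Let $I=\{i:b_i<\infty\}$, and let $q$ and $\sigma_i$ be the limits of $\hat q$ and $\hat\sigma_i$. Put
\[
\eta_I=\Prob(|Z_{\beta,i}|>q\sigma_i\text{ for some }i\in I).
\]
Since $I\subset\hat I$ with probability tending to one, $\hat\eta\ge\eta_I-o_p(1)$. Fix $\epsilon\in(0,q\min_i\sigma_i)$, and let $E_n$ be the event that $\sqrt n|\check\beta_i-\beta_{n,i}|\le\hat q\hat\sigma_i-\epsilon$ for all $i\in I$.

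Set $\tilde b_{n,i}=\sqrt n\beta_{n,i}$ for $i\in I$ and $\tilde b_{n,i}=b_{L,i}$ otherwise, so that $\tilde b_n\to_pb$. On $E_n$, outside an event of vanishing probability, $b_L\le\tilde b_n$ and $b_U\ge\tilde b_n+\epsilon\one$. There, $\CV_n^*$ is at least the $(1-\alpha+\hat\eta)$-quantile of the simulated variable $\bL(\tilde b_n,\tilde b_n+\epsilon\one)$.

By Lemma \ref{lem:aux}(a), the conditional law of this variable converges weakly, in probability, to the law of $\bL(b,b+\epsilon\one)$. Let $c$ be the $(1-\alpha+\eta_I)$-quantile of the limit. For any $c'<c$, the portmanteau theorem shows that the simulated quantile exceeds $c'$ with probability tending to one. Using Assumption \ref{as:LR} and letting $c'\uparrow c$, we get
\[
\limsup_n\Prob(\LR_n\ge\CV_n^*)\le\limsup_n\Prob(E_n^c)+\Prob(\cL(b,b)\ge c).
\]
By Lemma \ref{lem:aux}(c), $c>0$. Lemmas \ref{lem:aux}(b) and \ref{lem:bound} then give
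\[
\Prob(\cL(b,b)\ge c)=\Prob(\cL(b,b)>c)\le\Prob(\bL(b,b+\epsilon\one)>c)\le\alpha-\eta_I .
\]
As $\epsilon\downarrow0$, $\limsup_n\Prob(E_n^c)\to\eta_I$. This proves (ii).

For (iii), $\hat I$ is empty with probability tending to one, and all entries of $b_L$ and $b_U$ diverge. Both $\LR_n$ and the simulated variable converge in law to $u_+^2$. The distribution function of $u_+^2$ is continuous and strictly increasing on $(0,\infty)$, and its $(1-\alpha)$-quantile is positive. Hence $\CV_n^*$ converges to that quantile, and the rejection probability tends to $\alpha$.\hfill$\square$

\subsection{Proofs for the conditional test}

The Cauchy--Schwarz inequality gives, in the notation of Algorithm \ref{alg:cond},
\begin{equation}\label{eq:CS}
|\zeta|\le\|x\|,\qquad|w_i|\le\sqrt{\Xi_{ii}} .
\end{equation}

\subsubsection*{\emph{Proof of Lemma \ref{lem:p}}}

(a) Fix $J$ with $\omega_J>0$. The variable $\zeta=-k_J'X/\omega_J$ is standard normal, and its covariance with $X$ is $w$. Hence $Y_\gamma$, $\zeta$ and $X^\perp=X-w\zeta$ are independent. Condition on $X^\perp$ and on the selection of $J$. Then $\zeta$ is standard normal restricted to the interval $\zeta+S$, which depends only on $J$ and $X^\perp$, and the law of $Y_\gamma$ is unchanged.

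Let $W=U(Y_\gamma)+\omega_J\zeta$, and let $H(c)$ be the conditional probability that $Y_\gamma\in\cR$ or $W\ge c$. The function $H$ is continuous and nonincreasing, with limits $1$ and $\alpha_1$, and $p=H(W)$. Thus
\begin{equation}\label{eq:NP}
\{p\le a\}=\{W\ge c\}\quad\text{for some $c$ with }H(c)=a .
\end{equation}
The conditional rejection probability is therefore $a$. If $\omega_J=0$, the same argument applies with $W=U(Y_\gamma)$ and $H=G$.

(b) Adding $b$ to both $x$ and $\tau$ leaves $J$ and $S$ unchanged. If $\omega_J>0$, it lowers $\zeta$ by $k_J'b/\omega_J\ge0$, which is zero when $b_J=0$. The weights on $S$ are proportional to $\exp(-s^2/2-\zeta s)$, so lowering $\zeta$ makes $s$ stochastically larger. The claim follows because $G(U(y)-\omega_Js)$ is nondecreasing in $s$.

(c) The selected set is locally constant, and $k_J$ is continuous in $V$ by strict convexity. For $\alpha_1>0$, the quantile that defines $\cR$ is positive and continuous in $V$, since the distribution function of $u(Z_\gamma)$ is continuous and strictly increasing on $(0,\infty)$. By dominated convergence, $G(c)$ is continuous in $(c,V)$.

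Take a convergent sequence of arguments. By (\ref{eq:CS}), along those terms with $\omega_J>0$, $\zeta$ is bounded and $S$ eventually contains a fixed neighborhood of zero. The denominator of $p$ thus stays away from zero. If the limit has $\omega_J>0$, then $\zeta$ and $w$ converge, and the indicator of $S$ converges at all but finitely many $s$. Dominated convergence completes this case. If the limit has $\omega_J=0$, the normalized weights are tight, so $p\to G(U(y))$.\hfill$\square$

\subsubsection*{\emph{Proof of Lemma \ref{lem:env}}}

(a) The point $(0,b^*)$ with $b^*=b+\mu(v+\Xi k_J)$ belongs to the null hypothesis. The likelihood ratio of $(\mu g,b)$ to $(0,b^*)$ is proportional to $\exp\{\mu(U(Y_\gamma)-k_J'X)\}$. By (\ref{eq:KT}), $k_J'b^*=0$, so the oracle test rejects with probability exactly $\alpha$ at $(0,b^*)$. Apply the Neyman--Pearson lemma on the event $Y_\gamma\notin\cR$.

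(b) Normalize $V_{\gamma\gamma}=1$ and put $z=z_{1-\alpha_1}$; there is nothing to prove if $\alpha_1=0$. At $b=-\mu v\ge0$, we have $X\sim N(0,\Xi)$ for every $\mu$. Let $f(y)$ be the acceptance probability given $Y_\gamma=y$ under this law of $X$. For $\epsilon>0$,
\[
e^{\mu(z+\epsilon)-\mu^2/2}\int_{z+\epsilon}^\infty f\phi\le\int f(y)\phi(y-\mu)\,dy\le\Phi(z-\mu)\le e^{\mu z-\mu^2/2}.
\]
Letting $\mu\to\infty$ shows that $f=0$ almost everywhere on $(z,\infty)$.\hfill$\square$

\subsubsection*{\emph{Proof of Theorem \ref{thm:cond}}}

Along a drifting sequence, put $x_n^0=x_n-\sqrt n\beta_n$ and $e_n=\hat\tau_n-\sqrt n\beta_n$. Passing to a subsequence, we may assume that $e_n\to_pe$ for a constant $e\in[-\infty,\infty]^d$. By Assumption \ref{as:est}, $(y_n,x_n^0)$ converges in law to $(Y_\gamma,X)$ in (\ref{eq:limit}) with $b=0$.

Let $\varphi_n^0$ be the test with inputs $(y_n,x_n^0,e_n,\hat V)$, and let $\varphi^0$ be the test with inputs $(Y_\gamma,X,e,V)$. By Lemma \ref{lem:p}(a), the event $\{Y_\gamma\notin\cR,\ p=\alpha\}$ has probability zero when $h=0$, and hence for every $h$. The boundary of $\cR$ also has probability zero. Lemma \ref{lem:p}(c) and the continuous mapping theorem give $\E\varphi_n^0\to\E\varphi^0$, which equals $\alpha$ when $h=0$. By Lemma \ref{lem:p}(b), $\varphi_n\le\varphi_n^0$. This proves (i).

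Now let $\beta$ be fixed, with zero set $J$. Since $\tau_n=o(\sqrt n)$, we have $e_i=-\infty$ for $i\notin J$. The selected set is then contained in $J$ with probability tending to one, and in that case $\varphi_n=\varphi_n^0$ by Lemma \ref{lem:p}(b). This proves (ii). If $\tau_n$ diverges, $\varphi^0$ is the oracle test, which proves (iii).

For (iv), condition on the selected set $J'$ and on $X^\perp$, as in the proof of Lemma \ref{lem:p}(a). Under $h=\mu g$, (\ref{eq:KT}) shows that $\zeta$ has mean $\mu\omega_{J'}$ before conditioning. The conditional likelihood ratio of $h=\mu g$ to $h=0$ is therefore proportional to $e^{\mu W}$. By (\ref{eq:NP}) and the Neyman--Pearson lemma, $\varphi^0$ is most powerful among tests of conditional level $\alpha$ that reject on $\cR$. The standard test at level $\alpha$ is one of these tests.

In the one-sided case with $\omega_J>0$, the event $J'=J$ has positive probability. On it, $\varphi^0$ rejects when $U(Y_\gamma)$ exceeds $\min\{z_{1-\alpha_1},c-\omega_J\zeta\}$. This cutoff differs from $z_{1-\alpha}$ for almost every $\zeta$, so the uniqueness part of the Neyman--Pearson lemma gives strict inequality.\hfill$\square$

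\subsection{Proofs for Section \ref{sec:power}}

\subsubsection*{\emph{Proof of Theorem \ref{thm:rate}}}

(i) Write $T=\mu+T_0$ and $X=b+\mu v+X_0$. By Lemma \ref{lem:bound} and $D(0)\le\|X_0\|$ in law, $\CV^*$ is at most the $(1-\alpha+\eta)$-quantile of $(|T_0|+\rho\|X_0\|)^2$. This variable has mean at most $(1+\rho\sqrt d)^2$. Markov's inequality gives
\[
\CV^*\le(1+\rho\sqrt d)^2/(\alpha-\eta)\le\mu^2/4 .
\]

Let $D_0=\dist(b+X_0)\le\|X_0\|$. Taking $r=\mu$ in (\ref{eq:LR}), and using $\dist(X)\ge(D_0-\mu\|v\|)_+$, yields
\[
\LR\ge\mu^2+2\mu T_0-\min\{2\mu\|v\|D_0,\ D_0^2\}.
\]
Suppose that $|T_0|\le\mu/4$ and $\rho\|X_0\|\le\mu/12$. If $\|v\|\le1$, then $\|v\|\le\sqrt2\rho$, and so $2\mu\|v\|D_0\le\mu^2/4$. If $\|v\|>1$, then $\rho^2>1/2$, and so $D_0^2\le\mu^2/72$. In both cases $\LR\ge\mu^2/4$. By Markov's inequality, the supposition fails with probability at most $(16+144\rho^2d)/\mu^2\le144/C^2$.

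(ii) Let $\Xi$ be the identity and $v=\nu\one/\sqrt d$, where $\nu=\rho/\sqrt{1-\rho^2}\in[\rho,1]$. The function of $r$ in (\ref{eq:LR}) is concave and vanishes at zero. Its derivative at zero is $2B$, where
\[
B=T-\nu d^{-1/2}\sum_i(X_i)_- .
\]
Hence $\LR>0$ only if $B>0$. Each $X_i$ has mean $\mu\nu/\sqrt d\le0.1$, so $\E(X_i)_-\ge\phi(0)-0.05>0.34$. It follows that $\E B\le-0.24\rho\sqrt d$. The variance of $B$ is at most $1+\nu^2\le2$, and Chebyshev's inequality gives the claim.

(iii) Here $\omega=0$, so $\LR=T_+^2$ and $\CV^*\le z_{1-\alpha+\eta}^2$. The simulated variable of CMPR is
\[
(Z^*_\gamma)_+^2+\sum_{i=1}^d\Big\{\big(Z^*_{\beta,i}+(X_i-q)_+\big)_-^2-\big(Z^*_{\beta,i}+(X_i+q)_+\big)_-^2\Big\},
\]
where $q\to\infty$ as $d\to\infty$. The summands are independent and identically distributed, and lie between $0$ and $(Z^*_{\beta,i})^2$. Their mean tends to $1/2$ by dominated convergence. The displayed variable divided by $d$ therefore tends to $1/2$ in probability, and so does its conditional quantile divided by $d$.\hfill$\square$

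\subsubsection*{\emph{Proof of Theorem \ref{thm:shell}}}

(i) Put $m=b+\mu v$, $R=t-\mu\max_i|v_i|/\xi_i$, $s=\sqrt t$ and $\kappa=2\Phi(-s/2)$. Then $m_i\le\tau_i-R\xi_i$ on $J$, and $m_i\ge\tau_i+R\xi_i$ outside $J$. The event
\[
E=\{|X_i-m_i|<(R-s)\xi_i\text{ for all }i\}
\]
has probability at least $1-2d\Phi(s-R)$, which tends to one. On $E$ the set $J$ is selected, and (\ref{eq:CS}) gives $[-s,s]\subset S$ when $\omega_J>0$.

Let $p_J$ be the oracle value of $p$, which corresponds to $S=\R$. If $\omega_J=0$, then $p=p_J$ on $E$. Otherwise $\zeta\sim N(\mu\omega_J,1)$, so $|\zeta|\le s/2$ with probability tending to one. On that event and $E$, the truncation to $S$ removes mass at most $\kappa$, and so $|p-p_J|\le\kappa$. Thus, with probability tending to one, our test rejects whenever the oracle test at level $\alpha-\kappa$ does.

Consider the randomized test that rejects only on $\cR$ with probability $\kappa/(\alpha-\alpha_1)$, and otherwise uses the oracle test at level $\alpha$. It has level $\alpha-\kappa$ when $k_J'b=0$. By the Neyman--Pearson argument in Lemma \ref{lem:env}(a), the oracle test at level $\alpha-\kappa$ is at least as powerful. Its power is therefore at least $\pi_J(\mu)-\kappa/(\alpha-\alpha_1)=\pi_J(\mu)-o(1)$.

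Finally, $|(\Xi k_J)_i|\le\omega_J\xi_i$. For $i\notin J$, the $i$th entry of $b+\mu(v+\Xi k_J)$ is thus at least $(2t-O(1))\xi_i$, so Lemma \ref{lem:env}(a) applies for large $d$.

(ii) We use the usual mixture argument for sparse alternatives; see Ingster and Suslina (2003). Put $x=\sqrt{2\log d}$, $a=(1-\epsilon)x$ and $b^*=(a-\mu)\one$, which is nonnegative for large $d$. Under $(\mu,b^{(j)})$, the mean of $X$ is $b^*$ with its $j$th entry lowered by $a$. The uniform mixture over $j$ of these laws of $X$ has density
\[
L=d^{-1}\sum_j\exp(aN_j-a^2/2),\qquad N_j=b_j^*-X_j,
\]
relative to $N(b^*,\Xi)$, under which the $N_j$ are independent standard normal.

Let $\bar L\le L$ retain only the terms with $N_j\le x$. Then $\E\bar L=\Phi(x-a)\to1$, and the variance of $\bar L$ is at most $d^{-1}e^{ax-a^2/2}=e^{-(x-a)^2/2}\to0$. As $\E L=1$, it follows that $\E|L-1|\to0$.

The average power over $j$ is therefore within $o(1)$ of the rejection probability under $T\sim N(\mu,1)$ and $X\sim N(b^*,\Xi)$. Comparison with the null point $(0,b^*)$ bounds this by $\Phi(\mu-z_{1-\alpha})$. The value of the envelope follows from Lemma \ref{lem:env}(a) with $\alpha_1=0$, since $\omega_{\{j\}}=1$.\hfill$\square$

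\subsubsection*{\emph{Proof of Proposition \ref{prop:both}}}

It suffices to show that $\Prob(\LR\ge\CV^*)\le\alpha-\Phi(-C)$ at each null point $(0,b)$. Let $c$ be the $(1-\alpha+\eta)$-quantile of $\cL(b,b)$, and let $\mathcal A=\{Y:\LR>c\}$. Let $\mathcal B$ be the event that $|Y_{\beta,i}-b_i|\ge q\sigma_i$ for some $i$, which has probability $\eta$. Outside $\mathcal B$, Lemmas \ref{lem:bound} and \ref{lem:aux} give $\CV^*\ge c$ and $\CV^*>0$. By Lemma \ref{lem:aux}(b),
\[
\Prob(\LR\ge\CV^*)\le\eta+\Prob(\mathcal A)-\Prob(\mathcal A\cap\mathcal B),\qquad\Prob(\mathcal A)\le\alpha-\eta .
\]
If $\Prob(\mathcal A)<(\alpha-\eta)/2$ we are done, because $\Phi(-C)\le(\alpha-\eta)/2$. Otherwise, we show that $\Prob(\mathcal A\cap\mathcal B)\ge\Phi(-C)$.

Work in the inner product defined by $V^{-1}$. The vector $e=(1,0,\dots,0)'$ has norm $(1-\rho^2)^{-1/2}$. Let $\hat\theta=(\hat\mu,\hat b')'$ and $\tilde\theta=(0,\tilde b')'$ be the projections of $Y$ onto the full and the null parameter space. The gradient of $\LR$ is $2\Delta$, where $\Delta=\hat\theta-\tilde\theta$.

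Put $f=\Delta-\hat\mu e$. Since $\tilde\theta+f$ belongs to the null space and $\hat\theta-f$ to the full space, the projection inequalities give $\langle Y-\tilde\theta,f\rangle\le0\le\langle Y-\hat\theta,f\rangle$. Hence $\langle\Delta,f\rangle\le0$, that is, $\|\Delta\|^2\le\hat\mu\langle\Delta,e\rangle$. Also $0\le\hat\mu\le\|\Delta\|$, because $V_{\gamma\gamma}=1$. Therefore $\langle\Delta,e\rangle\ge\|\Delta\|$ everywhere, and $\LR$ is nondecreasing in every direction $se+x$ with $\|x\|\le s$.

Let $\mathcal A^s$ be the $s$-neighborhood of $\mathcal A$. We have just shown that $\mathcal A^s+se\subset\mathcal A$. The Gaussian isoperimetric inequality (Borell, 1975) states that $\Prob(\mathcal A^s)\ge\Phi(\Phi^{-1}(\Prob(\mathcal A))+s)$. With $s=z_{1-\eta/2}+z_{1-(\alpha-\eta)/2}$, this is at least $1-\eta/2$, so $\Prob(\mathcal A^s\cap\mathcal B)\ge\eta/2$.

Translation by $se$ leaves $\mathcal B$ unchanged, and hence maps $\mathcal A^s\cap\mathcal B$ into $\mathcal A\cap\mathcal B$. By the Neyman--Pearson lemma, translating a set of Gaussian probability at least $\eta/2$ by $se$ leaves it with probability at least $\Phi(-z_{1-\eta/2}-s\|e\|)=\Phi(-C)$.\hfill$\square$

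\end{document}
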